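\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lap}{\Delta_{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{\Large\bfseries It\^o's formula for the sub-Riemannian distance\\ holds in step two and fails in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask whether the radial part of a sub-Riemannian Brownian motion is a semimartingale, as it is on Riemannian manifolds and $\mathrm{RCD}^*(K,N)$ spaces. Firstly, we show that it is on every complete smooth sub-Riemannian manifold of step two. This rests on a Laplacian comparison theorem in $L^p$, $p<\infty$, which requires no curvature assumption. Secondly, we construct smooth H\"ormander vector fields on a Euclidean space, and a point $o$, such that the distance from $o$ to the Brownian motion is not a semimartingale, whatever the starting point. In particular, the sub-Laplacian of the squared distance from a point need not be a measure.
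\end{abstract}

\section*{Introduction}

Suppose $X$ is a Brownian motion on a complete Riemannian manifold and $r$ is the distance to a fixed point. Although $r$ is not smooth, Kendall \cite{Ke} proved that
\begin{equation}\label{eq:kendall}
r(X_t)=r(X_0)+\beta_t+\frac12\int_0^t\Delta r(X_s)\,ds-l_t,
\end{equation}
where $\beta$ is a real Brownian motion and $l$ is non-decreasing. Similar formulas hold for the distance to a submanifold \cite{Th} and on $\mathrm{RCD}^*(K,N)$ spaces \cite{KK}. Thalmaier and Thompson \cite{TT} combine such formulas with an inequality $\frac12\Delta r^2\le\nu+\lambda r^2$ to estimate moments and exit times. In the sub-Riemannian case they work with approximating Riemannian distances, and they point to the lack of an It\^o formula and a comparison theorem covering all these settings. Here we examine whether the two ingredients exist for the sub-Riemannian distance itself.

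Firstly, in Section \ref{sec:two}, we consider an arbitrary complete structure of step two. For the distance to a point or a submanifold, Theorem \ref{th:comp} gives
\[
\tfrac12\Lap r^2\le\nu\qquad\text{with}\qquad \nu\in L^p_{\rm loc}\ \text{ for all }p<\infty .
\]
From this, Theorem \ref{th:ito} derives formula \eqref{eq:kendall} for every starting point. Abnormal minimizers are allowed. Previously, radial processes were studied for totally geodesic foliations in \cite{BGKNT}, through Riemannian approximations, with results on the limiting distance for Sasakian manifolds and H-type groups; see also \cite{BGKT}. Badreddine and Rifford \cite{BR} proved the measure contraction property, which corresponds to a bounded $\nu$, for compact \emph{analytic} structures of step two. We borrow their idea of perturbing a minimizing control and absorbing the error by Lipschitz continuity. Rizzi and Zhang \cite{RZ} have recently shown that the measure contraction property can fail for smooth structures of step two.

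Secondly, in Section \ref{sec:set}, we show that the submanifold cannot be replaced by a compact set. The counterexample is a totally geodesic Riemannian foliation of $\R^6$, of step two. It also shows that $p=\infty$ is not allowed above.

Thirdly, in Section \ref{sec:point}, we prove our main result, Theorem \ref{th:main}. There is a complete smooth sub-Riemannian manifold, with a point $o$, such that
\[
d(o,X_t)\ \text{ is not a semimartingale under }\PP^x,\text{ for any }x .
\]
So there is no It\^o formula of the type \eqref{eq:kendall} for general H\"ormander diffusions, and no comparison theorem even with $\nu\in L^1_{\rm loc}$. The failure of the measure contraction property in higher step was known \cite{BoR}, but it excludes only a bounded $\nu$. The idea is to make a single point behave like the compact set of Section \ref{sec:set}, by means of a large family of curves of almost equal length. We use an argument of Liu and Sussmann \cite{LS} for abnormal minimizers, a Cantor set inspired by Nikodym's \cite{Ni}, and digit constructions in the style of Whitney \cite{Wh} and Kupka \cite{Ku}. For a related failure of Sard's theorem in sub-Riemannian geometry, see \cite{LRT}.

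The example of Theorem \ref{th:main} has high step and non-constant rank, and it is not analytic. We do not determine the least step in which the radial process of a point can fail to be a semimartingale, nor what happens on Carnot groups of step at least three.

\section{Manifolds of step two}\label{sec:two}

Throughout, $M$ is a connected manifold of dimension $n\ge2$ with a smooth positive measure $\mu$ and smooth vector fields $V_1,\dots,V_m$ satisfying H\"ormander's condition. A curve with $\dot\gamma=\sum h_jV_j(\gamma)$ has length $\int|h|$. The resulting distance $d$ is assumed complete. The Brownian motion $X$ is the diffusion generated by $\frac12\Lap$, where $\Lap=-\sum V_j^*V_j$. We say that $M$ has step two if the $V_j$ and $[V_i,V_j]$ span each tangent space.

We use the following classical estimates \cite{NSW,JS}, valid locally uniformly. The measure $\mu$ is doubling and, for $\rho\le R\le1$ and $t\le1$,
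\begin{equation}\label{eq:classical}
\mu(B_\rho(y))\le C(\rho/R)^n\mu(B_R(y)),\qquad p_t(x,y)\le\frac{C}{\mu(B_{\sqrt t}(y))}\,e^{-d^2(x,y)/Ct}.
\end{equation}
They imply that $X$ leaves $B_\rho(X_0)$ before time $t$ with probability at most $Ce^{-\rho^2/Ct}$.

\subsection{Comparison theorem}

Let $\Sigma$ be a closed embedded submanifold of positive codimension, possibly a point, and set $r=d(\Sigma,\cdot)$. Agrachev and Lee \cite{AL} proved that in step two $d^2$ is locally Lipschitz in charts on $M\times M$. In that case the next theorem applies with $O=M$.

\begin{theorem}\label{th:comp}
Suppose $r^2$ is locally Lipschitz in charts on an open set $O$. Then $\Lap r^2$ is a Radon measure on $O$, and its positive part has a density in $L^p_{\rm loc}(O)$ for every $p<\infty$.
\end{theorem}

\begin{proof}
Put $u=r^2/2$. We work on a compact subset of $O$, in finitely many charts. For $\xi=(a,h)\in\Sigma\times L^2([0,1];\R^m)$ let $E(\xi)$ be the endpoint of the curve starting at $a$ with control $h$. Then $u(E(\xi))\le\frac12\|h\|^2$, with equality for minimizers.

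Let $x$ be a point at which $u$ is differentiable and let $\xi$ be a minimizer for $x$. Differentiating the inequality at $\xi$ shows that the curve $\gamma$ is a normal geodesic with final covector $du(x)$, and that its initial covector $\lambda$ lies in the annihilator $\Sigma^\perp$. Since $du$ is bounded, $\lambda$ belongs to a fixed compact set $\mathcal K\subset\Sigma^\perp$. Thus $\xi=\xi(\lambda)$ for a smooth map $\xi(\cdot)$ on the $n$-dimensional manifold $\Sigma^\perp$. Set
\[
\sigma(\lambda)=\min_{|q|=1}\|q\circ dE(\xi(\lambda))\|,\qquad \bar\sigma(x)=\min\{\sigma(\lambda):\lambda\in\mathcal K,\ E(\xi(\lambda))=x\},
\]
where $q$ ranges over covectors at the endpoint. The Jacobian of $\lambda\mapsto E(\xi(\lambda))$ is at most $C\sigma(\lambda)$. Hence, by the area formula,
\begin{equation}\label{eq:area}
\mu\{\bar\sigma\le\eta\}\le C\eta .
\end{equation}

Fix $j$ and $0<\ep<1/2$. Transport $q$ along $\gamma$ by the flow of the control, and let $\phi(t)=q_t(V_j(\gamma_t))$. Then $\phi(1)=q(V_j(x))$ and $\|\phi\|_{L^2}\le\|q\circ dE\|$. As $\mathcal K$ is compact, also $\|\phi\|_{C^k}\le C_k|q|$ for all $k$. Interpolation gives, for every $\eta>0$,
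\[
|q(V_j(x))|\le C_\ep\|q\circ dE\|^{1-\ep}|q|^\ep\le C_\ep\eta^{-\ep}\big(\|q\circ dE\|+\eta|q|\big).
\]
Given a small $\delta>0$, take $\eta=\max(\sigma(\lambda),\delta)$, so that $\eta|q|\le\|q\circ dE\|+\delta|q|$. By duality,
\[
V_j(x)=dE(\xi)\,\xi'+\delta e\qquad\text{with}\qquad\|\xi'\|+|e|\le C_\ep\eta^{-\ep}.
\]
The perturbation $\delta\xi'$ is uniformly small. So the points $E(\xi\pm\delta\xi')$ and $e^{\pm\delta V_j}x$ are at Euclidean distance at most $C_\ep\delta^2\eta^{-2\ep}$. Since $u$ is Lipschitz and $\|h\|^2$ is quadratic,
\[
u(e^{\delta V_j}x)+u(e^{-\delta V_j}x)-2u(x)\le C_\ep\delta^2\,\bar\sigma(x)^{-2\ep}.
\]
This holds for almost every $x$ and all small $\delta$. Therefore $V_j^2u\le C_\ep\bar\sigma^{-2\ep}$ as distributions. By \eqref{eq:area} the right-hand side is in $L^p$ for $p<1/(2\ep)$. Finally, $\Lap u-\sum V_j^2u$ is locally bounded.
\end{proof}

\subsection{It\^o formula}

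Write $\frac12\Lap r^2=\nu\mu-\mathfrak s$, where $\mathfrak s$ is singular. By Theorem \ref{th:comp}, $\mathfrak s\ge0$. Off $\Sigma$, the absolutely continuous part of $\Lap r$ is $\Lap^{\rm ac}r=(\nu-1)/r$.

\begin{theorem}\label{th:ito}
Suppose $M$ has step two. For every $x\in M$ there are a real Brownian motion $\beta$ and a continuous non-decreasing process $L$, increasing only when $X$ is in the singular support of $r^2$, such that
\begin{equation}\label{eq:itosq}
r^2(X_t)=r^2(x)+2\int_0^tr(X_s)\,d\beta_s+\int_0^t\nu(X_s)\,ds-L_t
\end{equation}
up to the lifetime, $\PP^x$-almost surely. If $\Sigma$ is a point then \eqref{eq:kendall} holds up to the lifetime, with $\Lap^{\rm ac}r$ in place of $\Delta r$. For general $\Sigma$ it holds before the first visit to $\Sigma$.
\end{theorem}

\begin{proof}
We may kill $X$ on leaving a relatively compact domain. The function $r^2$ is locally in the domain of the Dirichlet form and $\nu^+\in L^2_{\rm loc}$. So the positive measure $\nu^+\mu-\frac12\Lap r^2=\nu^-\mu+\mathfrak s$ has locally finite energy, and charges no polar set. Fukushima's decomposition \cite[Sections 5.4--5.5]{FOT} then gives \eqref{eq:itosq} for $\mu$-almost every $x$. Here $L$ has Revuz measure $\mathfrak s$, and $d\beta=\sum V_jr(X)\,dB^j$, where $B$ drives $X$. Since $\sum(V_jr)^2=1$ almost everywhere, $\beta$ is a Brownian motion.

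For arbitrary $x$ the formula holds on $[\delta,t]$, because $X_\delta$ has a density. In step two, \eqref{eq:classical} gives $p_s\le Cs^{-n}$, and so
\begin{equation}\label{eq:numoment}
\E^x[\nu^+(X_s)^p]^{1/p}\le C_ps^{-n/p}.
\end{equation}
Hence $\int_0^t\nu^+(X_s)\,ds<\infty$. As $\delta\downarrow0$ the remaining terms of finite variation are monotone, and they converge because all the other terms do. This proves \eqref{eq:itosq}. Away from $\Sigma$ we can take square roots.

Suppose $\Sigma$ is a point. By \eqref{eq:classical}, $\PP^x\{r(X_s)\le\rho\}\le C\rho^2/s$, so $\E^x[r(X_s)^{-3/2}]\le Cs^{-3/4}$. With \eqref{eq:numoment} and H\"older's inequality this gives $\int_0^t(1+\nu^+)r^{-1}(X_s)\,ds<\infty$. Apply It\^o's formula to $(r^2+\delta)^{1/2}$ and let $\delta\downarrow0$. Dominated and monotone convergence yield \eqref{eq:kendall}, with $dl=dL/2r$.
\end{proof}

\section{Distance to a compact set}\label{sec:set}

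From now on $\mu$ is Lebesgue measure. Say that a compact set $K$ has \emph{codimension at most $c$} if it carries a probability measure $\mathfrak m$ with
\[
\mathfrak m(B_\rho(x))\le C\rho^{-c}\mu(B_\rho(x))\qquad(x\in K,\ \rho\le1).
\]
If $c<2$ then $\mathfrak m$ has finite energy, by \eqref{eq:classical}. Then $K$ is not polar and, since the heat kernel is positive, $X$ hits $K$ with positive probability from every starting point.

\subsection{A Riemannian foliation}

Let $\mathcal C$ be the middle-thirds Cantor set in $[\frac13,\frac23]$. Let $\phi_k$ be a sum of rescaled copies of one bump function, one in each gap of length $3^{-k}$, equal to $1$ on the middle half of that gap. Let $\phi:\R\to[0,1]$ be smooth, supported in $[\frac12,\frac52]$ and equal to $1$ on $[1,2]$. For $v\in\R^3$ define
\[
f(v)=\phi(|v|)\sum_{k\ge k_0}\phi_k\Big(\frac{v_3}{|v|}\Big)e^{-27^k(3-|v|)},\qquad\omega(v)\xi=\big(\mathrm{Id}+f(v)e_3e_3^T\big)(v\times\xi).
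\]
The function $f$ is smooth, and it is small in $C^1$ if $k_0$ is large. Let $M_2=\R^3\times\R^3$, with coordinates $(v,z)$ and vector fields $\partial_{v_j}+\omega(v)e_j\cdot\partial_z$. It has step two, since this is so for $f=0$. It is the sub-Riemannian limit of the totally geodesic foliation with metric $|dv|^2+|dz-\omega\,dv|^2$.

Denote its distance by $d_2$, and set
\[
e(v,z)=d_2^2(0,(v,z))-|v|^2,\qquad G_v=\int_0^1\omega(tv)\omega(tv)^T\,dt,\qquad Q_v(z)=z^TG_v^{-1}z .
\]
For $\ep=3^{-k}$, let $O_\ep$ be the set of $v$ such that $1\le|v|\le2$ and $v_3/|v|$ lies in the middle half of a gap of length $\ep$.

\begin{lemma}\label{lem:gram}
There are constants $c,C>0$ such that, for $v\in O_\ep$ and $\Gamma=\exp(C\ep^{-3})$:
\begin{enumerate}
\item[i)] $\Gamma^{-1}\le G_v\le C$ and $\tr\big(G_v^{-1}\omega(v)\omega(v)^T\big)\ge2\ep^{-3}$;
\item[ii)] $e(v,z)\ge c\min(|z|^2,1)$, and $|e(v,z)-Q_v(z)|\le\Gamma|z|^3$ if $|z|\le\Gamma^{-1}$.
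\end{enumerate}
\end{lemma}

\begin{proof}
We have $\omega(tv)^Tq=t(q+f(tv)q_3e_3)\times v$. In $q^TG_vq$, the times $t\le\frac14$ control $|q\times v|^2$. The times near $1$ then control $e^{-6\ep^{-3}}q_3^2$. This proves the lower bound on $G_v$. Testing with $q=v$, the trace is at least $f(v)^2/\int_0^1t^2f(tv)^2dt$. Since $f(tv)\le f(v)e^{-(1-t)\ep^{-3}}$, this proves i).

Write a path from $0$ to $v$ as $tv+\xi(t)$, with $\xi\in H^1_0$. The map $\xi\mapsto\eta=\dot\xi-\xi/t$ is an isometry of $H_0^1$ onto $L^2$, with inverse $\xi(t)=-t\int_t^1\eta(s)s^{-1}ds$. As $\omega(y)y=0$ for all $y$, the lifted path has energy $|v|^2+\|\eta\|^2$ and ends at
\[
\Phi(\eta)=\int_0^1\omega(tv+\xi)\,\eta\,dt=\Phi'(0)\eta+O(\|\eta\|^2),\qquad\Phi'(0)\Phi'(0)^*=G_v .
\]
The first claim in ii) follows. For the second, the contraction principle solves $\Phi(\eta)=z$ with $\eta=\Phi'(0)^*G_v^{-1}z'$ and $|z'-z|\le C\|G_v^{-1}\||z|^2$. So $e\le Q_v(z')$. Conversely, a minimizing $\eta$ satisfies $e\ge Q_v(\Phi'(0)\eta)$ and $|\Phi'(0)\eta-z|\le Ce$. It remains to enlarge $\Gamma$.
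\end{proof}

By the lemma, $r^2=d_2^2(0,\cdot)$ has a second-order expansion at $(v,0)$, with $\frac12\Lap r^2\ge2\ep^{-3}$ there. So Theorem \ref{th:comp} is false for $p=\infty$.

\subsection{Lattices}

Choose powers $\ep_1,\ep_2,\dots$ of $\frac13$ which decrease rapidly. This means that each $\ep_i$ is below a threshold depending on $i$ and on the earlier terms; finitely many such conditions will be imposed. Put $R_1=1$. Given $R_i$, let $n_i$ be the least integer such that
\[
b_i:=R_i3^{-10in_i}\le\exp(-\ep_i^{-4}),
\]
and let $R_{i+1}$ be the largest power of $\frac13$ not exceeding $b_i^{1.05}$. The lattices $b_i\Z^3$ are nested. The constant $\Gamma$ associated with $\ep_i$ is $b_i^{-o(1)}$. Define the compact sets
\[
A=\sum_iA_i,\quad A_i=b_i\Z^3\cap(-\tfrac12R_i,\tfrac12R_i)^3,\qquad A'=\sum_i\big(A_i\cap[-\tfrac14R_i,\tfrac14R_i]^3\big),
\]
\[
K_2=\{(v,z):\tfrac54\le|v|\le\tfrac74,\ v_3/|v|\in\mathcal C,\ z\in A'\}.
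\]

Choose the summands of $A'$ independently and uniformly. The average density of the resulting measure on Euclidean balls of radius $\rho$ changes by a bounded factor for $b_i\le\rho\le R_i$. For $R_{i+1}\le\rho\le b_i$ it gains at most a factor $C(b_i/\rho)^3\le C\rho^{-1/7}$. By rapid decrease, such balls have mass at most $C\rho^{2.85}$. A $d_2$-ball of radius $\rho$ has size $\rho$ in $v$, and its fibres have size $\rho^2$. Also $\dim\mathcal C>0.63$. Hence $K_2$ has codimension at most $0.37+0.3=0.67$.

Set
\[
S_i(v,z)=|v|^2+\min_{a\in b_i\Z^3}Q_v(z-a),\qquad D_i=\{(v,z):v\in O_{\ep_i},\ d_2((v,z),K_2)\le\ep_i\log\ep_i^{-1}\}.
\]
On $D_i$ a minimizing $a$ is within $b_i^{1-o(1)}$ of $z$, and so belongs to $A_1+\dots+A_i$. Lemma \ref{lem:gram} gives, for large $i$, for $(v,z)\in D_i$ and for $|a'|\le b_i^{1.045}$,
\begin{equation}\label{eq:stable}
\begin{aligned}
d_2^2(0,(v,z-a-a'))&\ge S_i(v,z)-b_i^{2.04}&&\text{for all }a\in b_i\Z^3,\\
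d_2^2(0,(v,z-a-a'))&\le S_i(v,z)+b_i^{2.04}&&\text{for a minimizing }a.
\end{aligned}
\end{equation}

\subsection{Unbounded drift}

For given $i$, let $t_l=\frac12\ep_i^2+lb_i^{2.03}$, where $l\ge0$ and $t_{l+1}\le\ep_i^2$. For a process $Z$ write $\Delta_lZ=Z_{t_{l+1}}-Z_{t_l}$.

\begin{proposition}\label{prop:drift}
There are $c>0$ and Borel sets $E_i\subset M_2$ with the following property. Let $Y$ be a Brownian motion on $M_2$ starting in $K_2$, and let $H_l=\mathbf 1_{E_i}(Y_{t_l})$. For large $i$, with probability at least $c$, both $Y_{t_l}$ and $Y_{t_{l+1}}$ lie in $D_i$ whenever $H_l=1$, and
\[
\sum_lH_l\,\Delta_lS_i(Y)\ge c/\ep_i .
\]
\end{proposition}

\begin{proof}
Drop the index $i$. Let $E$ consist of the points $(v,z)$ such that $O_\ep$ contains the Euclidean ball of radius $\ep/100$ about $v$, and the two smallest of the numbers $Q_v(z-a)$, $a\in b\Z^3$, differ by at least $b^{2.005}$.

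For $z$ in a cube of side $b$, only $b^{-o(1)}$ lattice points compete for the minimum. The difference of two of the quadratic functions is affine, with gradient at least $cb$. So the second condition fails on a proportion at most $b^{0.005-o(1)}$ of the cube. By \eqref{eq:classical}, the density of $Y_{t_l}$ is at most $C\ep^{-9}$, so this exceptional set has probability $o(1)$. The $v$-component of $Y$ is a Euclidean Brownian motion, and each point of $\mathcal C$ is within $\ep$ of a gap of length $\ep$. Therefore $\E[H_l]\ge c$. With probability bounded below, the intervals $[t_l,t_{l+1}]$ with $H_l=1$ then have total length at least $c\ep^2$.

With probability tending to one, $Y$ stays within distance $\ep\log\ep^{-1}$ of $Y_0$, and its Euclidean oscillation on each interval is at most $b^{1.01}$. On an interval with $H_l=1$, the competing values $Q_v(z-a)$ then change by at most $b^{2.01-o(1)}$. So the minimizing $a$ does not change, and It\^o's formula applies to the smooth function $Q_v(z-a)$. Its gradient is $O(b^{1-o(1)})$, and
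\[
\tfrac12\Lap Q_v(z-a)=\tr\big(G_v^{-1}\omega\omega^T\big)+O(b^{1-o(1)})\ge\ep^{-3}.
\]
The drift thus contributes at least $c/\ep$. The martingale terms and the term $|v|^2$ contribute $o(1)$ in probability.
\end{proof}

\begin{theorem}\label{th:set}
Let $r=d_2(\{0\}\times A,\cdot)$. Then $r(X_t)$ is not a semimartingale under $\PP^x$, for any $x\in M_2$.
\end{theorem}

\begin{proof}
The hitting time $T$ of $K_2$ is finite with positive probability. Apply Proposition \ref{prop:drift} to $Y=X_{T+\cdot}$. By \eqref{eq:stable}, $|r^2-S_i|\le b_i^{2.04}$ on $D_i$, and there are fewer than $b_i^{-2.03}$ intervals. So the sums $\sum H_l\Delta_lr^2(Y)$ are not bounded in probability. But these sums are integrals against $r^2(X)$ of predictable processes bounded by $1$ and supported in $(T,T+\ep_i^2]$. For a semimartingale they would tend to zero in probability.
\end{proof}

\section{Distance to a point}\label{sec:point}

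We first build a manifold $M_1$ containing a surface of revolution shaped like a string of beads. We show that minimizing geodesics to points near a certain non-polar set must follow this surface, and so pass extremely close to its axis between the beads. On each bead such a geodesic can then be rotated at almost no cost. The angles will be used to select a point of $A$.

\subsection{A Nikodym set}

Let $\HH$ be the group of maps $g(\xi_0,\xi')=\alpha+(\xi_0,\xi'+\xi_0\theta)$ of $\R\times\R^k$, with coordinates $\alpha\in\R^{1+k}$ and $\theta\in\R^k$. We view $g$ as the line $\alpha+\R(1,\theta)$ with marked point $\alpha$. For $0<h<1$ put $D(\xi_0,\xi')=(h\xi_0,h^3\xi')$ and $g^{[j]}=D^{j-1}gD^{1-j}$. Given $g_1,\dots,g_N$, let $\Omega$ be the compact set of infinite products $g_{i_1}^{[1]}g_{i_2}^{[2]}\cdots$.

\begin{lemma}\label{lem:nik}
For each $\eta\in(0,1)$ one can choose $k,h$ and $g_1,\dots,g_N$ so that:
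\begin{enumerate}
\item[i)] the set $\alpha(\Omega)$ carries a probability measure giving mass at most $C\rho^{k+1-\eta}$ to Euclidean balls of radius $\rho$;
\item[ii)] for $g,\tilde g\in\Omega$ and $\tau$ in a bounded set, $|\tau|+|g-\tilde g|\le C\,|\tilde\alpha+\tau(1,\tilde\theta)-\alpha|^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be large, $h=k^{-1-\eta}$, $\delta=k^{-2}$ and $u_j=(j-1)/k$. Write $\{a\}\in[-\frac\delta2,\frac\delta2)$ for the residue of $a$ modulo $\delta$. Let $\Pi=[0,1]\times[-1,1]^k$, and call $\{u_j\le\xi_0\le u_j+h\}$ the $j$-th layer, for $1\le j\le k$.

Fix $j$. Put $\epsilon_j=1/k$, and $\epsilon_l=1/k+h/|u_l-u_j|$ for $l\ne j$. Then $\sum_l\epsilon_l\le2$. Consider all $a\in\R^k$ such that $|\{a_j\}|\ge\delta/4$ and, for every $l$,
\[
a_l\in2h^3(1+2\epsilon_l)\Z,\qquad|a_l|\le1-2/k,\qquad|\{a_l\}|\le\tfrac\delta2(1-2\epsilon_l).
\]
To each such $a$ associate the element of $\HH$ with
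\[
\alpha=(u_j,a),\qquad\theta_j=0,\qquad\theta_l=-\{a_l\}/(u_l-u_j)\quad(l\ne j).
\]
As $j$ and $a$ vary, these are the $g_i$. Along the line of $g_i$, inside its own layer, the residue of the $l$-th coordinate changes by a factor between $1-\epsilon_l$ and $1+\epsilon_l$. Hence the cells $\Pi_i=g_iD(\Pi)$ are disjoint compact subsets of $\Pi$. They fill a proportion at least $ckh$ of $\Pi$, with $c$ absolute, and $ckh\ge h^\eta$ for large $k$.

The $N^q$ cells of generation $q$ are disjoint, have equal volumes and diameter at most $Ch^q$, and fill a proportion at least $h^{q\eta}$. Giving them equal masses proves i).

Let $\tilde g\in\Omega$ have first factor $g_i$, in layer $j$. All slopes in $\Omega$ satisfy $|\theta|_\infty\le1/k$, so all its lines stay in $\Pi$ for $0\le\xi_0\le1$. By self-similarity, the line of $\tilde g$ stays in $\Pi_i$ throughout layer $j$. In a layer $l\ne j$, its $l$-th coordinate is within $hk\delta+h^3+h^2/k=o(\delta)$ of $\delta\Z$. The cells of that layer keep a distance $\delta/4-h^3$ from $\delta\Z$ in this coordinate. So the line misses every cell other than $\Pi_i$, and by compactness it does so by a uniform distance.

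Now suppose $g$ and $\tilde g$ have exactly $q$ initial factors in common. Rescaling gives $|\tilde\alpha+\tau(1,\tilde\theta)-\alpha|\ge ch^{3q}$, while $|g-\tilde g|\le Ch^q$. This bounds $|g-\tilde g|$, and the coordinate $\xi_0$ then bounds $|\tau|$.
\end{proof}

Fix $s=1000$, and apply the lemma with $\eta=10^{-4}$.

\subsection{Vector fields}

Choose smooth functions $\varphi_+,\varphi_-:\R\to[0,1]$ with disjoint supports in $(0,1)$. We require $\varphi_+=1$ on an interval, the \emph{plateau}, and $\varphi_-=1$ on two intervals, the \emph{necks}, one on each side of $\supp\varphi_+$. For $j\ge1$, call $[\frac1{j+2},\frac1{j+1}]$ the $j$-th \emph{free bead}, and its translate by $1$ the $j$-th \emph{digit bead}.

Rescale $\varphi_\pm$ to each bead. On the two $j$-th beads put $\rho=\rho_j\varphi_+^4$ and $q=\rho_j\varphi_-$, where $\rho_j=\kappa e^{-\sqrt j}$ and $\kappa>0$ is small. Elsewhere put $\rho=q=0$. These functions are smooth, and
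\[
|\rho'|\le C\kappa,\qquad|\rho''|\le C\sqrt{\kappa\rho}.
\]
Let $\sigma_j$ be a rescaled copy of a fixed smooth step, rising from $0$ to $1$ in the middle third of the plateau of the $j$-th free bead. Let $\chi_a$ be a smooth step which vanishes for $x\le a$, is positive for $x>a$, and equals $1$ for $x\ge a+\frac14$.

The manifold $M_1$ has coordinates $(x,y,w,g,p)\in\R\times\mathbb C\times\R\times\HH\times\R$, with $g=(\alpha,\theta)$. Define
\[
W(x,y)=(1-\chi_4)\Big[(|y|^2-\rho^2)^2+(q+\chi_2)|y|^2+\chi_{3/4}(\operatorname{Im}y^N)^2\Big].
\]
Let $\psi_1,\dots,\psi_{2N}$ be bump functions with disjoint supports, each equal to $1$ near one of the $2N$-th roots of unity. Put $g_{N+i}=g_i$. Let $Z_{ij}$ be the right-invariant vector field on $\HH$ whose time-one flow is left multiplication by $g_i^{[j]}$. For a large constant $\Lambda$, set
\[
V_0=\partial_x+W\partial_w+\sum_{i,j}\sigma_j'(x-1)\,\psi_i(y/\rho_j)\,Z_{ij}+\Lambda\chi_5'(x)\,w\,(1,\theta)\cdot\partial_\alpha .
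\]
This is smooth, because $Z_{ij}=O(h^j)$ locally. The \emph{main fields} are
\[
V_0,\qquad(1-\chi_2)\partial_y,\qquad\Lambda\chi_7\partial_y,\quad\Lambda\chi_7\partial_w,\quad\Lambda\chi_7\partial_\theta .
\]
The \emph{auxiliary fields} are
\[
\partial_p,\qquad\Lambda^{-1}p^sZ,\qquad\Lambda^{-1}\chi_{7/4}\,p^s\partial_y,\quad\Lambda^{-1}\chi_{7/4}\,p^s\partial_w .
\]
Here $\partial_y$ and $\partial_\theta$ stand for all their components, and $Z$ runs through a basis of left-invariant fields on $\HH$.

H\"ormander's condition holds: for $x\le7/4$ the direction $\partial_w$ is generated because $W$ is a non-constant polynomial in $y$, and all other missing directions come from brackets with $\partial_p$. The system is triangular, so its distance $d_1$ is complete and its Brownian motion does not explode. Let $o_1$ be the origin and
\[
K_1=\{8\le x\le9,\ |y|,|w|,|\theta|\le1,\ p=0,\ \alpha\in\alpha(\Omega)\}.
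\]
Balls of radius $\delta$ centred on $K_1$ have size $\delta^{s+1}$ in $\alpha$ and size $\delta$ in the other variables. So $K_1$ has codimension at most $1+(s+1)\eta<1.11$.

A \emph{reference curve} uses only main fields and follows $|y|=\rho(x)$ with $x$ increasing. Its argument $\arg y$ is constant on each bead, and lies in $\frac\pi N\Z$ on digit beads. Along it $W=0$. Its length up to abscissa $x$ is $\ell_0(x)=\int_0^x\sqrt{1+\rho'^2}$. It meets the digit beads in decreasing order of $j$, so it can leave them with any prescribed $g\in\Omega$.

A curve can save length by leaving $\{W=0\}$. The variable $w$ records this, and the last term of $V_0$ then slides $\alpha$ along the line of $g$. By Lemma \ref{lem:nik}, this leads away from $\alpha(\Omega)$.

\subsection{Minimizing geodesics}

Consider a curve from $o_1$ which uses only main fields, is parametrized by length, and stops on reaching $x=9/2$. Suppose its length $\ell_1$ is at most $20$. Denote its final coordinates by $y^0,w^0,g^0$, and set
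\[
I=\int W\,dt,\qquad J=\int\bigg(1-\frac{\dot x+\rho'(x)\frac{d}{dt}|y|}{\sqrt{1+\rho'(x)^2}}\bigg)dt,\qquad\Xi=I+J .
\]
Both integrands are non-negative.

\begin{lemma}\label{lem:calib}
If $\kappa$ is small enough then $|\{\dot x<\frac12\}|\le4J$, $\sup W\le CI^{2/3}$, $|y^0|^2\le I$ and
\begin{equation}\label{eq:calib}
I\le C(|w^0|+J^3),\qquad\ell_1-\ell_0(\tfrac92)\ge\tfrac12J-C|w^0|^{3/8}.
\end{equation}
Moreover $\operatorname{dist}(g^0,\Omega)\le C_a\Xi^a$ for every $a>0$.
\end{lemma}

\begin{proof}
The first bound holds since $|\rho'|\le\frac14$. As $W\ge0$ is $C^2$, the function $\sqrt W$ is locally Lipschitz. It vanishes initially, so $I\ge c\sup W^{3/2}$. The curve crosses $3\le x\le4$ for the last time with $y=y^0$, which gives the third bound. Next,
\[
w^0=\int W\dot x\,dt\ge\tfrac12I-CJI^{2/3},
\]
which implies the first part of \eqref{eq:calib}. With $\psi=\rho'/\sqrt{1+\rho'^2}$ we have
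\[
\ell_1-J=\ell_0(\tfrac92)+\int\psi(x)\,d(|y|-\rho)=\ell_0(\tfrac92)-\int\psi'(x)(|y|-\rho)\,dx .
\]
On the support of $\psi'$, we have $\big||y|-\rho\big|\le\min(W^{1/2}/\rho,W^{1/4})\le\rho^{-1/2}W^{3/8}$. So the last integral is at most
\[
C\sqrt\kappa\,I^{3/8}\le C\sqrt\kappa\,(|w^0|^{3/8}+J^{9/8}),
\]
with $C$ independent of $\kappa$. Since $J\le40$, the second part of \eqref{eq:calib} follows. We now fix $\kappa$.

For the last claim we may assume that $\Xi$ is small. Let $j_0=\lceil(\log\Xi^{-1})^{3/2}\rceil$. For $j\le j_0$, both $\rho_j$ and the length of the $j$-th bead are $\Xi^{o(1)}$. On the other hand, $\sup W$ and the total backward motion of $x$ are $O(\Xi^{2/3})$. So these digit beads are crossed in order, and on each plateau $y/\rho_j$ stays near a single root of unity. Each crossing therefore multiplies $g$ on the left by exactly one $g_i^{[j]}$. The beads with $j>j_0$ act earlier, and contribute a factor within $Cj_0^2h^{j_0}$ of the identity.
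\end{proof}

Given any curve from $o_1$, its \emph{shadow} is the curve obtained by deleting the auxiliary controls and stopping at the first time $t_*$ at which $x=9/2$.

\begin{proposition}\label{prop:trap}
If $\Lambda$ is large enough, the following holds for all small $\ep$. If $d_1(m,K_1)\le\ep$, then the shadow of any minimizing geodesic from $o_1$ to $m$ satisfies $\Xi\le\ep^{33}$.
\end{proposition}

\begin{proof}
In this proof $\ep\le1/\Lambda$, and constants do not depend on $\Lambda$. Let $m_*\in K_1$ be nearest to $m$, and let $g_*\in\Omega$ have the same $\alpha$ as $m_*$. Let $\ell$ be the length of the geodesic, $\ell'$ the length of its main controls alone, and $P=\sup|p|$. Then $\ell^2\ge\ell'^2+P^2$. Write $y,w,g$ for the coordinates at time $t_*$.

\emph{Preliminary bounds.} Following a reference curve and then adjusting $y,w,\theta$ gives
\[
\ell\le\ell_0(x(m))+C/\Lambda\le x(m)+\tfrac14 .
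\]
So $x$ moves backwards by at most $\frac18$ in total, and the regions in the definition of the fields are visited in order. Left and right multiplications commute, so $g=g^0g^{\rm aux}$, where $g^{\rm aux}$ depends only on the auxiliary controls. Furthermore,
\begin{equation}\label{eq:shadow}
|y-y^0|+|w-w^0|+|g-g^0|\le CP^s/\Lambda,\qquad\alpha(m)=\alpha(g)+\Lambda w\,(1,\theta(g))+O(P^s).
\end{equation}
In particular $|w|,|w^0|\le C/\Lambda$. Since $\ell'\ge\ell_1+x(m)-\frac92$, the inequalities \eqref{eq:calib} give
\begin{equation}\label{eq:small}
\Xi+P^2\le C\Lambda^{-3/8}.
\end{equation}
Let $\tilde g\in\Omega$ be nearest to $g^0$, and put $\zeta=(P+\ep)^{s/3}$. We have $|\alpha(m)-\alpha(g_*)|\le C\ep^s$. So \eqref{eq:shadow} and Lemmas \ref{lem:nik} and \ref{lem:calib} imply
\begin{equation}\label{eq:nikused}
|w|+|w^0|+|g-g_*|\le C(\zeta+\Xi^{10}).
\end{equation}

\emph{First competitor.} Before $t_*$, replace the main controls as follows. First traverse a square in $\{x\le0\}$, where $W=|y|^4$, which has length $4|w|^{1/5}$ and produces the value $w$. Then follow the reference curve for $\tilde g$. Keep the auxiliary controls acting on $p$ and $g$, and delete the others. These two sets of controls act independently, so each can be run at constant speed and their lengths add in squares. After $t_*$, keep all the original controls.

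The new endpoint differs from $m$ by $|y|\le I^{1/2}+CP^s$ in the variable $y$, and by $O(|g^0-\tilde g|)$ in $g$. The second discrepancy can be corrected at a cost $C(\Lambda|g^0-\tilde g|)^{1/(s+1)}$. This is at most $C\Xi^2$, by Lemma \ref{lem:calib} and \eqref{eq:small}. Minimality therefore gives
\[
\ell_1-\ell_0(\tfrac92)\le C\big(|w|^{1/5}+I^{1/2}+P^s+\Xi^2\big).
\]
With \eqref{eq:calib} and \eqref{eq:nikused}, this yields $\Xi\le C(\zeta^{1/5}+\Xi^{3/2})$. By \eqref{eq:small}, for large $\Lambda$ we obtain $\Xi\le C\zeta^{1/5}$.

\emph{Second competitor.} Follow the reference curve for $g_*$ up to $x=9/2$, and afterwards use only the original main controls. This curve ends with $p=0$ and $\alpha=\alpha(g_*)$. Its other coordinates differ from those of $m$ by at most $C\zeta^{1/10}$. So it can be continued to $m_*$, and then to $m$, at a cost $C(\zeta^{1/10}+\ep)$. Using \eqref{eq:calib} once more,
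\[
\ell'+cP^2\le\ell\le\ell_0(\tfrac92)+\ell'-\ell_1+C(\zeta^{1/10}+\ep)\le\ell'+C\big((P+\ep)^{s/30}+\ep\big).
\]
By \eqref{eq:small} it follows that $P\le C\sqrt\ep$. Hence $\Xi\le C\ep^{s/30}$.
\end{proof}

We now fix $\Lambda$.

\begin{proposition}\label{prop:pinch}
Fix $j_1$. Suppose $\ep$ is small enough and $d_1(m,K_1)\le\ep$. Then some minimizing geodesic from $o_1$ to $m$ has constant $\arg y$ over the free beads, and satisfies $|y|\le\exp(-\ep^{-6})$ at a point of each neck of the first $j_1$ free beads.
\end{proposition}

\begin{proof}
Consider a minimizer up to the first time that $x=5/8$. There the main and auxiliary controls move different variables. So the projection $(x,y)$ minimizes Euclidean length among nearby curves with the same ends and the same value of $\int W\,dx$. Since $W$ is invariant under rotations of $y$ in this region, we may assume $y=\varrho e$, with $\varrho\ge0$ and $e$ a constant unit vector. In arc length, the multiplier rule reads
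\[
\lambda_0\ddot y=\lambda\dot x\,\nabla_yW,\qquad(\lambda_0,\lambda)\ne0 .
\]
In a neck of the $j$-th bead, $\nabla_yW=(4\varrho^2+2\rho_j)y$. If $\lambda_0=0$ then $y$ vanishes somewhere in each neck, and we are done.

Let $\lambda_0=1$. The function $\varrho$ rises from $0$ to nearly $\rho_1$ and falls back to nearly $0$. Hence
\[
c\le\int|\ddot y|\le C|\lambda|\int\sqrt W\le C|\lambda|\,\ep^{33/2}.
\]
The curve spends an interval of length at least $c_j$ in the neck. Rescale this interval by $(2|\lambda|\rho_j)^{1/2}$. We obtain $\ddot\varrho=\pm(1+\epsilon(t))\varrho$ on an interval of length at least $c_j\ep^{-8}$, where $\epsilon=\dot x(1+2\varrho^2/\rho_j)-1$. The mean of $|\epsilon|$ is at most $C_j\Xi$. So there is a subinterval, which we identify with $[-L,L]$ for $L=\ep^{-7}$, on which $\int|\epsilon|\le\frac1{10}$.

Suppose the sign is negative. A positive solution would imply $\int\dot\phi^2\ge\int(1+\epsilon)\phi^2$ for $\phi(t)=\cos(\pi t/2L)$, which is false. So $\varrho$ has a zero.

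Suppose the sign is positive. The Dirichlet Green function of $1-\partial_t^2$ is at most $\frac12e^{-|t-t'|}$, so
\[
\varrho(t)\le2e^{|t|-L}\sup\varrho+\frac12\int_{-L}^Le^{-|t-t'|}|\epsilon(t')|\varrho(t')\,dt' .
\]
It follows that $\sup_te^{L-|t|}\varrho(t)\le3\sup\varrho$. Thus $\varrho(0)\le Ce^{-L}$.
\end{proof}

\subsection{Selecting a lattice point}

Divide the free beads into consecutive groups, the $i$-th having $30i$ members. Label these members by pairs $(e,k')$, where $e\in\{e_1,e_2,e_3\}$ and $1\le k'\le10i$. Constants $C_i,c_i$ will depend only on $i$.

Let $\Psi:\R/\Z\to[-1,1]$ be smooth and equal to $-1,0,1$ on three open arcs of length $\frac14$. Let $\vartheta$ be smooth, with $\vartheta=0$ near $0$ and $\vartheta=1$ on $[\frac12,\infty)$. If the $j$-th free bead is in group $i$ and has label $(e,k')$, define
\[
F_j(y)=\vartheta(|y|/\rho_j)\,R_i\,e\sum_{l=0}^{n_i-1}3^{-10il-k'}\,\Psi(10^l\phi),\qquad\phi=\frac{\arg y}{2\pi}.
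\]
Let $\Theta_i=\sum F_j(y)\,d\sigma_j(x)$, summed over group $i$. Since $3^{10}>10$, this $\R^3$-valued form satisfies $\|\Theta_i\|_{C^i}\le C_iR_i$.

Let $\mathcal O_i$ be the set of $(x,y)$ such that, for some $j$ in group $i$, we have $x\in\supp\sigma_j'$ and either $|y|\le\rho_j/2$ or one of the $10^l\phi$, $l<n_i$, lies outside the three arcs. Put $\delta_i=b_i^{1/(4i)}$. Choose a function $0\le U_i\le\sqrt{b_i}$ which equals $\sqrt{b_i}$ within distance $\delta_i$ of $\mathcal O_i$, vanishes beyond distance $2\delta_i$, and satisfies $\|U_i\|_{C^i}\le C_ib_i^{1/4}$. By rapid decrease, $\Theta=\sum\Theta_i$ and $U=\sum U_i$ are smooth with bounded derivatives.

Let $M=M_1\times M_2$. Its vector fields are those of $M_2$, together with
\[
(1+U)^{-1}\big(V+\Theta(V)\cdot\partial_z\big)
\]
for each field $V$ of $M_1$. Again H\"ormander's condition holds, the distance $d$ is complete, and the Brownian motion does not explode. For $x>1$ this is the product structure. With $o=(o_1,0)$, we have
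\begin{equation}\label{eq:product}
d^2(o,(m,v,z))=\inf_\gamma\bigg\{\Big(\int_\gamma(1+U)\,d\ell\Big)^2+d_2^2\Big(0,\Big(v,z-\int_\gamma\Theta\Big)\Big)\bigg\},
\end{equation}
where $\gamma$ runs over the curves from $o_1$ to $m$ in $M_1$.

\begin{proposition}\label{prop:split}
For large $i$, if $d_1(m,K_1)\le\ep_i\log\ep_i^{-1}$ and $(v,z)\in D_i$, then
\[
\big|d^2(o,(m,v,z))-d_1^2(o_1,m)-S_i(v,z)\big|\le2b_i^{2.04}.
\]
\end{proposition}

\begin{proof}
Only curves of length at most $20$ matter in \eqref{eq:product}. By rapid decrease, the groups after the $i$-th contribute at most $b_i^{1.045}$ to $\int_\gamma\Theta$ and at most $b_i^3$ to $\int_\gamma U$.

We first prove the lower bound. If $\gamma$ meets $\mathcal O_{i'}$ for some $i'\le i$, then $\int_\gamma U\ge\delta_{i'}\sqrt{b_{i'}}\ge b_i$. This is much larger than $S_i-|v|^2$. Otherwise, each $F_j$ of the first $i$ groups is constant during each visit to $\supp\sigma_j'$, with value in $b_i\Z^3$. During such a visit $\sigma_j$ changes by $0$ or $\pm1$. So $\int_\gamma(\Theta_1+\dots+\Theta_i)\in b_i\Z^3$, and \eqref{eq:stable} applies.

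For the upper bound, let $a=a_1+\dots+a_i$, with $a_{i'}\in A_{i'}$, be a minimizing lattice point. Expand each $a_{i'}/R_{i'}$ in base $3$ with digits $-1,0,1$. This prescribes the values $\Psi(10^l\phi)$ on each bead of group $i'$. They can all be realized by one angle $\phi_j$, with each $10^l\phi_j$ in the concentric subarc of length $\frac15$. Indeed, multiplication by $10$ takes an interval of length $\frac15$ to one of length $2$, which contains a copy of any subarc.

Take the geodesic of Proposition \ref{prop:pinch} for the beads of the first $i$ groups. On each of them, rotate the part between the two neck points to the angle $\phi_j$. Reconnect it by circular arcs at constant $x$. This preserves $\int W\,dx$, and hence the endpoint $m$. It adds at most $C_i\exp(-\ep_i^{-5})\le b_i^3$ to the length.

By Lemma \ref{lem:calib} and Proposition \ref{prop:trap}, each plateau is visited only between its two neck points, and with $|y|\ge\frac34\rho_j$. So, for $i'\le i$, the distance from the new curve to $\mathcal O_{i'}$ is at least
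\[
c_{i'}10^{-n_{i'}}\ge c_{i'}b_{i'}^{0.21/i'}>2\delta_{i'} .
\]
Along this curve $U_{i'}=0$ and $\int\Theta_{i'}=a_{i'}$. The claim follows from \eqref{eq:product} and \eqref{eq:stable}.
\end{proof}

\subsection{Failure of the It\^o formula}

\begin{theorem}\label{th:main}
On the complete smooth sub-Riemannian manifold $M$, the process $d(o,X_t)$ is not a semimartingale, whatever the starting point of the Brownian motion $X$. The distribution $\Lap d^2(o,\cdot)$ is not a Radon measure.
\end{theorem}

\begin{proof}
The set $K_1\times K_2$ has codimension at most $1.11+0.67<2$. So its hitting time $T$ is finite with positive probability. Condition on the past up to $T$. Until it leaves $\{x>1\}$, the process $X_{T+\cdot}$ agrees with a pair $(Y^1,Y)$ of independent Brownian motions on $M_1$ and $M_2$. Put $\ep=\ep_i$ and $\bar\ep=\ep\log\ep^{-1}$. With probability tending to one, $Y^1$ stays within distance $\bar\ep$ of its starting point $m_*$ until time $\ep^2$.

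Let $H_l$ be as in Proposition \ref{prop:drift}. These variables are independent of $Y^1$. We claim that
\begin{equation}\label{eq:LZ}
\sum_lH_l\,\Delta_l\,d_1^2(o_1,Y^1)\longrightarrow0\quad\text{in probability.}
\end{equation}
Let $u$ be a function supported in $B_{2\bar\ep}(m_*)$, with $d_1$-Lipschitz constant bounded independently of $i$, which differs from $d_1^2(o_1,\cdot)$ by a constant on $B_{\bar\ep}(m_*)$. Under the reversible measure $\PP^\mu$, the increments of $u(Y^1)$ are half the difference of those of a forward and a backward martingale, by the Lyons--Zheng decomposition \cite{LZ}, \cite[Section 5.7]{FOT}. So for deterministic $|H_l|\le1$,
\[
\E^\mu\Big[\Big(\sum_lH_l\,\Delta_lu(Y^1)\Big)^2\Big]\le\ep^2\int|\nabla_{\mathcal H}u|^2\,d\mu\le C\ep^2\mu(B_{2\bar\ep}(m_*)).
\]
The sum involves only times after $\ep^2/2$. By \eqref{eq:classical}, the density of $Y^1$ at that time is at most $C/\mu(B_\ep(m_*))$ on $B_{\bar\ep}(m_*)$. So the second moment, given $Y$ and on the event that $Y^1$ stays in this ball, is at most $C\ep^2(\log\ep^{-1})^C$. This proves \eqref{eq:LZ}.

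Propositions \ref{prop:drift} and \ref{prop:split}, together with \eqref{eq:LZ}, now show that
\[
\sum_lH_l\,\Delta_l\,d^2(o,X_{T+\cdot})\ge\frac{c}{2\ep_i}
\]
with probability bounded below as $i\to\infty$. As in Theorem \ref{th:set}, $d^2(o,X)$ is not a semimartingale, and so neither is $d(o,X)$.

If $\Lap d^2(o,\cdot)$ were a Radon measure then, by Fukushima's characterization \cite{Fu}, $d^2(o,X)$ would be a semimartingale for almost every starting point.
\end{proof}

For the distance to a submanifold one can also have constant rank. Replace the fields $V_j$ of $M$ by $V_j+\partial_{q_j}$ on $M\times\R^m$. The distance to the affine subspace $\{o\}\times\R^m$ is then $d(o,\cdot)$, and the new Brownian motion projects to $X$. Thus Theorem \ref{th:ito} does not extend to arbitrary step, even for distributions of constant rank.

\end{document}
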